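\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\piML}{\widehat{\pi}_{\sf ML}}
\newcommand{\op}{o_{\Prob}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{Sharp Reconstruction Thresholds of Random Graph Matching\\ for Arbitrary Edge Distributions}
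\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the matching of two weighted random graphs whose corresponding edges are drawn from an arbitrary joint distribution, which may depend on the number $n$ of vertices. We determine the sharp thresholds for partial, almost exact and exact recovery. The recoverable vertices are those of the set that maximizes its total information density minus $\log n$ per vertex, and exact recovery requires one further condition on transpositions. For general correlated \ER{} graphs this closes the factor-of-two gap left open by Wu, Xu and Yu, and shows that their necessary condition is not always sufficient.

In the Gaussian model, where all three thresholds were known to be $n\rho^2=(4+o(1))\log n$, we find the constant term and show that the thresholds separate. The all-or-nothing transition occurs at $n\rho^2=4\log n-4+o(1)$ and has a Gaussian profile in a window of width $\sqrt{\log n/n}$. Exact recovery begins at $n\rho^2=4\log n+o(1)$.

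The main tool is a moment inequality for edge orbits. It bounds the likelihood of a permutation by the Lov\'asz extension of a set function, evaluated at the reciprocal cycle lengths.
\end{abstract}

\tableofcontents

\section{Introduction}

Graph matching asks for the correspondence between the vertices of two graphs when only their edges are observed. Its statistical limits have been worked out one model at a time, for Gaussian weights \cite{Gan22,WXY22} and for dense and sparse subsampled graphs \cite{CK17,WXY22,DD23,Du25}. This paper gives one answer for all edge distributions, and then sharpens it in the classical cases.

We use the model of Wu, Xu and Yu \cite{WXY22}. Let $\pi$ be a uniform permutation of $[n]$. It acts on the $N=\binom n2$ pairs $e=\{i,j\}$ by $\pi(e)=\{\pi(i),\pi(j)\}$. We observe $A=(A_e)$ and $B=(B_e)$, where, given $\pi$, the pairs $(A_{\pi(e)},B_e)$ are i.i.d.\ with a known law $P=P_n$. Let $Q$ be the product of the marginals of $P$. Our only standing assumption is that the density $L=dP/dQ$ exists, which is automatic for countable alphabets. Two examples will recur.
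\begin{itemize}
\item (Gaussian model): $P$ is the law of two standard normals with correlation $\rho\in(0,1)$.
\item (\ER{} model): $P=(p_{ab})_{a,b\in\{0,1\}}$ is any law on two bits. The \emph{subsampling model} is the special case $p_{11}=ps^2$, $p_{01}=p_{10}=ps(1-s)$.
\end{itemize}
Let $d(\pi,\hpi)$ be the number of $i$ with $\pi(i)\ne\hpi(i)$, and let $\overlap(\pi,\hpi)=1-d(\pi,\hpi)/n$. We write w.h.p.\ for ``with probability $1-o(1)$''.

\begin{definition}
A possibly randomized estimator $\hpi(A,B)$ achieves \emph{partial} recovery if its overlap with $\pi$ is w.h.p.\ at least a positive constant, \emph{almost exact} recovery if the overlap is $1-\op(1)$, and \emph{exact} recovery if $\hpi=\pi$ w.h.p.
\end{definition}

\subsection{Main results}

Unless stated otherwise, $\epsilon\in(0,1)$ is fixed. For a permutation $\pi'$, put
\[
\ell_e(\pi')=L(A_{\pi'(e)},B_e),\qquad \Lambda(\pi')=\prod_e\ell_e(\pi'),\qquad Z=\sum_{\pi'}\Lambda(\pi').
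\]
The posterior law of $\pi$ is $\mu=\Lambda/Z$. We write $\tpi$ for a sample from $\mu$, and $\piML$ for a maximizer of $\Lambda$. The latter maximizes the probability of exact recovery. For $S\subset[n]$ and $t>0$, define
\begin{equation}\label{eq:F}
W(S)=\sum_{e\subset S}\log\ell_e(\pi),\qquad F_t(S)=W(S)-t|S|\log n,
\end{equation}
and let $U_t$ be a maximizer of $F_t$, with ties broken by a fixed rule. Thus $U_t$ solves a densest-subgraph problem with i.i.d.\ edge weights $\log L$. Finally, with $(X,Y),(X',Y')$ independent samples from $P$, let
\[
I=\E_P\log L,\qquad \chi^2=\E_Q(L-1)^2,\qquad
J=-\log\E\sqrt{\frac{L(X',Y)L(X,Y')}{L(X,Y)L(X',Y')}}.
\]
The quantity $J$ is the cycle mutual information of \cite{CMK18}.

\begin{theorem}[Arbitrary edge distribution]\label{thm:main}
The following hold for every sequence $P=P_n$.
\begin{enumerate}
\item[(a)] If $nJ\to\infty$ or $nP(L>n^2)\to0$, then $\tpi(i)=\pi(i)$ for all but $\op(n)$ vertices $i\in U_{1+\epsilon}$.
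\item[(b)] With or without that condition, partial recovery is possible if $|U_{1+\epsilon}|\ge\delta n$ w.h.p.\ for a constant $\delta>0$, and $\tpi$ achieves almost exact recovery if $|U_{1+\epsilon}|=n-\op(n)$.
\item[(c)] Conversely, every estimator is correct on only $\op(n)$ vertices outside $U_{1-\epsilon}$.
\end{enumerate}
If $\chi^2=O(1)$, then (a) and (c) remain true for any $\epsilon=\epsilon_n\in(0,1)$ with $\epsilon_n\log n\to\infty$.
\end{theorem}

Passing from $U_{1+\epsilon}$ to $U_{1-\epsilon}$ amounts to multiplying the weights by $1+O(\epsilon)$. So (b) and (c) give sharp thresholds for partial and almost exact recovery, with no hypothesis on $P$.

\begin{remark}[The condition in (a) cannot be dropped]
Let $B_e=A_{\pi(e)}$ equal $0$ with probability $1-1/n$, and otherwise be uniform on $n^3$ nonzero symbols. The nonzero entries form a graph with linearly many isolated edges. Their endpoints lie in $U_{1+\epsilon}$, but the two ends of such an edge cannot be told apart. Proposition~\ref{prop:main} shows that swaps across edges with $L>n^2$ are the only obstruction to (a).
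\end{remark}

When edges with a polynomially large likelihood ratio are rare, the criterion reduces to a single number.

\begin{theorem}[All-or-nothing regime]\label{thm:aon}
Let $e^4\le\tau=n^{o(1)}$ and $I_\tau=\E_P\log(L\wedge\tau)$. If $nI_\tau\ge(2+\epsilon)\log n$, then $\tpi$ achieves almost exact recovery. Conversely, if $nI_\tau\le(2-\epsilon)\log n$ and $nP(L>\tau)\to0$, then every estimator has overlap $\op(1)$.
\end{theorem}

For exact recovery, one more condition is needed, and it is always the same.

\begin{theorem}[Exact recovery]\label{thm:exact}
Let $P=P_n$ be arbitrary. If almost exact recovery is possible and $nJ\ge(2+\epsilon)\log n$, then $\piML$ achieves exact recovery. Conversely, if $nJ\le(2-\epsilon)\log n$, then $\Prob\{\hpi=\pi\}=o(1)$ for every estimator.
\end{theorem}

In the \ER{} model these results become explicit.

\begin{corollary}[\ER{} graphs, exact recovery]\label{cor:exact}
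Let $(p_{ab})$ be arbitrary and $D=(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}})^2$. If
\[
n\min\{D,\;I/2\}\ge(1+\epsilon)\log n,
\]
then $\piML$ achieves exact recovery. Conversely, if $n\min\{D,I/2\}\le(1-\epsilon)\log n$, then $\Prob\{\hpi=\pi\}=o(1)$ for every estimator.
\end{corollary}

Either term can be the smaller one. For edge-disjoint graphs, with $p_{11}=0$ and $p_{01}=p_{10}=q\to0$, we have $D=q^2$ and $I=(1+o(1))q^2$. The threshold is then $nD=2\log n$.

For partial recovery, let $\kappa=\max_{a,b}L(a,b)$, and name the symbols of each graph so that $\kappa=L(1,1)$. Let $\nu_\lambda$ be the limiting balanced-load distribution of $\mathcal G(n,\lambda/n)$ \cite{AS16}; the properties we use are recalled in Section~\ref{sec:sparse}.

\begin{corollary}[\ER{} graphs, partial recovery]\label{cor:partial}\leavevmode
\begin{enumerate}
\item[(a)] If $\kappa=n^{o(1)}$, the conclusions of Theorem~\ref{thm:aon} hold with the conditions $nI\ge(2+\epsilon)\log n$ and $nI\le(2-\epsilon)\log n$.
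\item[(b)] Let $\kappa=n^{\alpha+o(1)}$ with $\alpha>0$, and $np_{11}\to\lambda\in(0,\infty)$. Then $\tpi$ has overlap at least $\nu_\lambda((1/\alpha,\infty))-\op(1)$, and every estimator has overlap at most $\nu_\lambda([1/\alpha,\infty))+\op(1)$.
\item[(c)] If in addition $\alpha=1$ and $\kappa=o(n)$, the optimal overlap is the limiting fraction of vertices in the $2$-core of $\mathcal G(n,\lambda/n)$.
\end{enumerate}
\end{corollary}

We next go beyond first order. The following result covers, near their thresholds, the Gaussian model and the subsampling model with fixed $p\in(0,1)$.

\begin{theorem}[Second-order threshold]\label{thm:second}
Assume $\chi^2=O(\log n/n)$. If $NI\ge\log n!+\epsilon n$, then $\tpi$ achieves almost exact recovery. Conversely, if $NI\le\log n!-\epsilon n$, then every estimator has overlap $\op(1)$.
\end{theorem}

\begin{theorem}[Gaussian model]\label{thm:gauss}
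Let $\Phi$ be the standard normal distribution function.
\begin{enumerate}
\item[(a)] There are a constant $c>0$ and a deterministic sequence $v_n=4\log n-4+O(n^{-c})$ with the following property. If $n\rho^2=v_n+z\sqrt{32\log n/n}$ for a fixed $z\in\mathbb R$, then for every fixed $\delta\in(0,1)$,
\[
\sup_{\hpi}\,\Prob\{\overlap(\pi,\hpi)\ge\delta\}\to\Phi(z).
\]
\item[(b)] If $n\rho^2\ge4\log n+\epsilon$, then $\piML$ achieves exact recovery. Conversely, if $n\rho^2\le4\log n-\epsilon$, then $\Prob\{\hpi=\pi\}=o(1)$ for every estimator.
\end{enumerate}
\end{theorem}

So if $n\rho^2-4\log n\to x$, there are three phases. No positive fraction is recoverable for $x<-4$. Recovery is almost exact but not exact for $-4<x<0$, and exact for $x>0$.

\begin{remark}[What is not determined]
When $U_{1-\epsilon}$ and $U_{1+\epsilon}$ differ in linearly many vertices, Theorem~\ref{thm:main} only brackets the optimal overlap. This happens for \ER{} graphs of bounded average degree, where the optimal overlap remains open. Also, $v_n$ is defined by an implicit equation, and we do not resolve the window around $4\log n$ in Theorem~\ref{thm:gauss}(b).
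\end{remark}

\subsection{Comparisons to prior work}

\paragraph*{Exact recovery}
For general \ER{} graphs, Cullina and Kiyavash \cite{CK16} showed that $nD\ge(2+\epsilon)\log n$ suffices, and in \cite{CK17} they found the sharp threshold under sparsity and positive-correlation assumptions. Wu, Xu and Yu \cite{WXY22} proved impossibility for $nD\le(1-\epsilon)\log n$ and matched this bound in the subsampling model. They left the factor of two in the general case open \cite[Section 4.1]{WXY22}. Corollary~\ref{cor:exact} settles it, and shows that both ends of the gap occur.

In the Gaussian model, exact recovery was known to be possible for $n\rho^2\ge(4+\epsilon)\log n$ \cite{Gan22,WXY22}, and impossible for $n\rho^2\le4\log n-\log\log n-\omega(1)$ \cite{Gan22}. The latter bound comes from transpositions. Theorem~\ref{thm:gauss}(b) shows that longer cycles cause failure all the way up to $4\log n$.

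\paragraph*{Partial and almost exact recovery}
The first-order all-or-nothing thresholds of the Gaussian and dense subsampling models are due to \cite{WXY22}. For $p=n^{-\alpha+o(1)}$, Ding and Du \cite{DD23} found the partial recovery threshold, and Du \cite{Du25} proved Corollary~\ref{cor:partial}(b) for the subsampling model. Ameen and Hajek \cite{AH26} extended the converses of \cite{WXY22,DD23} to unequal subsampling rates. Vassaux \cite{Vas26} applied balanced loads to sparse inhomogeneous graphs, which our i.i.d.\ model does not cover.

The closest precursor of Theorem~\ref{thm:main} is \cite{Du25}. It explains its result by the heuristic that $\log Z$ is governed by a maximization over vertex sets, and then proves the two bounds by other means. We make that heuristic rigorous for every $P$, with weights $\log L$. The resulting precision yields Corollary~\ref{cor:partial}(c). This determines the optimal overlap at $\alpha=1$, a case left open in \cite{Du25}, whenever $np\to\infty$.

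\subsection{Proof techniques}

\subsubsection{Edge orbits and the posterior}\label{sec:orbits}

As in \cite{CK16,WXY22,WXY23}, we compare $\pi'$ with $\pi$ through the action of $\sigma=\pi^{-1}\circ\pi'$ on pairs. If $i$ and $j$ lie in cycles of $\sigma$ of lengths $a$ and $b$, the orbit of $\{i,j\}$ has length $\mathrm{lcm}(a,b)$. There is one exception: in a cycle of length $2m$, the \emph{antipodal} pairs $\{i,\sigma^m(i)\}$ form one orbit of length $m$. Given $\pi$, distinct orbits involve independent data. Along an orbit of length $m$, the variables $\ell_e(\pi')$ have the law of $(L(X_{t+1},Y_t))_{t\in\mathbb Z_m}$, with $(X_t,Y_t)$ i.i.d.\ from $P$. The moments we need are collected in Lemma~\ref{lem:orbit}.

We also use the standard fact that $\pi$ and $\tpi$ are exchangeable given $(A,B)$. Posterior arguments for graph matching appear in \cite{DD23,Du25,VM25}.

\subsubsection{Partial and almost exact recovery}

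Short orbits make $\E\Lambda(\pi')$ too large, and earlier proofs control them by truncations tailored to the model. We instead lower the exponents. Along an orbit of length $m$, the product of the $\ell_e(\pi')^{1-1/m}$ has mean at most one for every $P$, by an inequality of H\"older--Finner type \cite{Fin92}. Let $x_i$ be the reciprocal length of the cycle through $i$. The omitted factors, together with the number of permutations of each cycle type, combine into $\int_0^1F_1(\{i:x_i>t\})\,dt$, with the weights of $\pi'$ in place of those of $\pi$. This is the Lov\'asz extension \cite{Lov83} of $F_1$. Comparing it with a lower bound on $Z$ forces the fixed-point set of $\pi^{-1}\circ\tpi$ to nearly maximize $F_1$. Both directions of Theorem~\ref{thm:main} follow.

\subsubsection{Exact recovery and second-order terms}

Theorem~\ref{thm:exact} extends the union bound of \cite{CK16,CMK18} and the transposition argument of \cite{WXY22}. For the second-order results, we show that the posterior is split between permutations very close to $\pi$ and permutations almost disjoint from it. A nearly Gaussian variable decides which part dominates, as in channel dispersion \cite{PPV10}. The converse in Theorem~\ref{thm:gauss}(b) finds cycles of length $(\log\log n)^2$ that increase the likelihood. The role of long augmenting cycles is familiar from the planted matching problem \cite{DWXY21}.

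Below, $C$ and $c$ denote positive constants that may change from line to line.

\section{Impossibility of Partial Recovery}

Call a $2$-cycle $(i\,j)$ of $\pi^{-1}\circ\tpi$ \emph{heavy} if $\ell_{ij}(\pi)>n^2$. Let $S^*$ consist of the fixed points of $\pi^{-1}\circ\tpi$ and the vertices of its heavy $2$-cycles. The next proposition drives both this section and the following one.

\begin{proposition}\label{prop:main}
Let $K=2+\min\{\E_P\sqrt L,\log n\}$. There is a universal constant $C$ such that, for every sequence $P$, w.h.p.
\[
F_1(S^*)\ge\max_SF_1(S)-Cn\log K .
\]
\end{proposition}

Two short lemmas turn this into statements about estimators. We say that a set is \emph{$r$-optimal} for $F_t$ if its value is at least $\max F_t-r$.

\begin{lemma}\label{lem:exchange}
W.h.p.\ the following holds for all $s<t$ and $r,r'\ge0$. If $S$ is $r$-optimal for $F_t$ and $U$ is $r'$-optimal for $F_s$, then
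\[
|S\setminus U|\le\frac{r+r'+3n}{(t-s)\log n}.
\]
\end{lemma}

\begin{proof}
For disjoint sets $T,T'$, let $W(T,T')$ be the sum of $\log\ell_e(\pi)$ over the pairs joining them. Since $\E_PL^{-1}\le1$, Markov's inequality and a union bound over $3^n$ choices show that w.h.p.\ $W(T,T')\ge-3n$ for all $T,T'$. The claim now follows from the identity
\[
F_t(S\cap U)+F_s(S\cup U)=F_t(S)+F_s(U)+W(S\setminus U,U\setminus S)+(t-s)|S\setminus U|\log n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cs}
Let $V\subset[n]$ be a function of $(\pi,A,B)$. For every estimator $\hpi$,
\[
\E|\{i\in V:\hpi(i)=\pi(i)\}|\le\big(n\,\E|\{i\in V:\tpi(i)=\pi(i)\}|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $m_{ij}=\Prob\{\pi(i)=j,\ i\in V\mid A,B\}$. The left side is at most $\E\sum_i\max_jm_{ij}\le(n\,\E\sum_{i,j}m_{ij}^2)^{1/2}$. Now bound one factor $m_{ij}$ by $\Prob\{\tpi(i)=j\mid A,B\}$.
\end{proof}

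\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Proposition~\ref{prop:main} and Lemma~\ref{lem:exchange}, w.h.p.
\begin{equation}\label{eq:sandwich}
|S^*\setminus U_{1-\epsilon}|+|U_{1+\epsilon}\setminus S^*|\le\frac{Cn\log K}{\epsilon\log n}=o(n).
\end{equation}
Here $\log K=O(\log\log n)$ always. If $\chi^2=O(1)$, then $K=O(1)$ because $\E_PL=1+\chi^2$, and so $\epsilon\log n\to\infty$ suffices. The set $S^*$ contains every vertex where $\tpi$ is correct. Apply Lemma~\ref{lem:cs} with $V=[n]\setminus U_{1-\epsilon}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Let $F^{\pi'}$ be the function $F_1$ with $\ell_e(\pi')$ in place of $\ell_e(\pi)$, and put $F^*(\pi')=\max_SF^{\pi'}(S)$. We first bound $Z$ from below.

\begin{lemma}\label{lem:lower}
We have $\Prob\{Z\le u\,n!\}\le u$ for all $u>0$. With probability at least $1-e^{-n}$,
\[
\log Z\ge n\log n+F^*(\pi)-3n.
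\]
\end{lemma}

\begin{proof}
Fix $S$ and condition on $\pi|_S$. Let $Z^S$ be the sum of $\prod_{e\not\subset S}\ell_e(\pi')$ over all $\pi'$ that agree with $\pi$ on $S$. Then $Z^S/(n-|S|)!$ is the density of the data $(A_e)_{e\not\subset\pi(S)}$, $(B_e)_{e\not\subset S}$ with respect to the product of the marginals. Hence it is at most $u$ with probability at most $u$. The case $S=\emptyset$ is the first claim. For the second, take $u=e^{-2n}$ and a union bound over $S$. Then use $Z\ge e^{W(S)}Z^S$ and $k!\ge n^ke^{-n}$.
\end{proof}

\paragraph{Case 1: $nJ\ge5\log n$.}
At most $n^k$ permutations are at distance $k$ from $\pi$. So \eqref{eq:bhat} in the appendix gives $\Prob\{\tpi\ne\pi\}\le\sum_{k\ge2}n^ke^{-Jk(n/2-1)/2}=o(1)$. Thus w.h.p.\ $S^*=[n]$ and $Z\le2\Lambda(\pi)$. Lemma~\ref{lem:lower} then gives $F_1([n])\ge F^*(\pi)-4n$.

\paragraph{Case 2: $nJ<5\log n$.}
Put $K_0=1+\E_P[\sqrt L\wedge n]$. By Lemma~\ref{lem:orbit}(iv), $K_0\le3+nP(L>4)\le3+40\log n$. Hence $K_0\le40K$.

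Condition on $\pi$, fix $\pi'$, and let $\sigma=\pi^{-1}\circ\pi'$. Call an even cycle of $\sigma$ \emph{heavy} if one of its antipodal pairs has $\ell_e(\pi')>n^2$. For a $2$-cycle $(i\,j)$ we have $\ell_{ij}(\pi')=\ell_{ij}(\pi)$, so this agrees with the earlier definition. For $i$ in a cycle of length $a$, put $x_i=2/a$ if the cycle is heavy and $x_i=1/a$ otherwise. When $\Lambda(\pi')>0$, define
\[
\widehat F(\pi')=\int_0^1F^{\pi'}(\{i:x_i>t\})\,dt=\sum_{i<j}(x_i\wedge x_j)\log\ell_{ij}(\pi')-\sum_ix_i\log n .
\]
The sum $\sum_ix_i$ equals the number $\cyc(\sigma)$ of cycles plus the number of heavy cycles. Therefore
\begin{equation}\label{eq:product}
\Lambda(\pi')e^{-\widehat F(\pi')}=n^{\cyc(\sigma)}\,n^{\#\text{heavy cycles}}\prod_{i<j}\ell_{ij}(\pi')^{1-x_i\wedge x_j}.
\end{equation}

We bound the mean of the right side, with the convention $0^0=1$. First condition on the data of the antipodal orbits, which determine $x$. On any other orbit $O$, the number $x_i\wedge x_j$ is constant and lies in $[1/|O|,1]$, by Section~\ref{sec:orbits}. So Lemma~\ref{lem:orbit}(i) shows that $O$ contributes a factor of at most $1$.

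Next consider the antipodal orbit $O$ of a cycle of length $2m$, and write $\ell_e=\ell_e(\pi')$. If the cycle is heavy, its factor in \eqref{eq:product} is $n\prod_{e\in O}\ell_e^{1-1/m}$. Otherwise it is $\prod_{e\in O}\ell_e^{1-1/m}\cdot\prod_{e\in O}(\sqrt{\ell_e})^{1/m}$, with every $\sqrt{\ell_e}\le n$. By the AM--GM inequality, in both cases the factor is at most
\[
\prod_{e\in O}\ell_e^{1-1/m}\cdot\sum_{e\in O}\Big(\frac{\sqrt{\ell_e}\wedge n}{m}+n\ind{\ell_e>n^2}\Big).
\]
By Lemma~\ref{lem:orbit}(i), this has mean at most $(1+m)K_0\le(2K_0)^m$. The values of $m$ over all even cycles add up to at most $n/2$. Moreover $\sum_\sigma n^{\cyc(\sigma)}=n(n+1)\cdots(2n-1)\le(2n)^n$. We conclude that
\begin{equation}\label{eq:master}
\E\sum_{\pi':\,\Lambda(\pi')>0}\Lambda(\pi')e^{-\widehat F(\pi')}\le n^n(8K_0)^{n/2}.
\end{equation}

By \eqref{eq:master}, Markov's inequality and Lemma~\ref{lem:lower}, with probability at least $1-2e^{-n}$,
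\[
\E\big[e^{-\widehat F(\tpi)}\,\big|\,\pi,A,B\big]\le e^{-F^*(\pi)+4n}(8K_0)^{n/2}.
\]
Put $r=5n+\frac n2\log(8K_0)$. One more use of Markov's inequality shows that w.h.p.\ $\widehat F(\tpi)\ge F^*(\pi)-r$.

Since $\widehat F(\tpi)\le F^*(\tpi)$, we get $F^*(\tpi)\ge F^*(\pi)-r$ w.h.p. By exchangeability, also $F^*(\pi)\ge F^*(\tpi)-r$ w.h.p. Hence $\widehat F(\tpi)\ge F^*(\tpi)-2r$.

For $t\in[1/2,1)$, the level set $\{i:x_i>t\}$ is exactly $S^*$. For all other $t$, the integrand defining $\widehat F(\tpi)$ is at most $F^*(\tpi)$. Therefore $F^{\tpi}(S^*)\ge F^*(\tpi)-4r$ w.h.p. The set $S^*$ is unchanged when $\pi$ and $\tpi$ are interchanged, so w.h.p.\ $F^\pi(S^*)\ge F^*(\pi)-4r$. \qed

\section{Possibility of Partial and Almost Exact Recovery}

In view of \eqref{eq:sandwich}, only the heavy $2$-cycles remain to be handled.

\begin{lemma}\label{lem:swap}
For every $\delta>0$ there is $C_\delta$ such that, if $nJ\ge C_\delta$ or $nP(L>n^2)\le1/C_\delta$, then w.h.p.\ $\pi^{-1}\circ\tpi$ has fewer than $\delta n$ heavy $2$-cycles.
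\end{lemma}

\begin{proof}
Under the second condition, w.h.p.\ fewer than $\delta n$ pairs have $\ell_e(\pi)>n^2$. So assume the first, and let $k=\lceil\delta n\rceil$. For a set $M$ of $k$ disjoint pairs, let $V_M$ be their union and $\sigma_M$ the product of the corresponding transpositions. Call $M$ \emph{bad for $\pi$} if $\ell_e(\pi)>n^2$ for all $e\in M$ and
\[
\prod_{e\subset V_M}\ell_e(\pi\circ\sigma_M)\ge\prod_{e\subset V_M}\ell_e(\pi).
\]
The pairs in $M$ are fixed by $\sigma_M$, and the other pairs in $V_M$ form $k(k-1)$ orbits of length two. By Lemma~\ref{lem:orbit}(ii) and (iv), the expected number of bad sets is at most
\[
\binom Nk(8J)^ke^{-Jk(k-1)}\le\Big(\frac{4e\,nJ}{\delta}\,e^{-J(k-1)}\Big)^k\le2^{-k}
\]
when $C_\delta$ is large. So w.h.p.\ no set is bad for $\pi$ and, by exchangeability, none is bad for $\tpi$. But any $k$ heavy $2$-cycles would form a set that is bad for one of the two.
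\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Part (a) follows from \eqref{eq:sandwich} and Lemma~\ref{lem:swap}.

\emph{Almost exact recovery.} Suppose that $U=U_{1+\epsilon}$ has size $n-\op(n)$. By (a), it suffices to show $nJ\to\infty$. Suppose instead that $nJ=O(1)$ along a subsequence, and take $\tau=e^4$. Let $W^\tau$ be defined like $W$, with $L\wedge\tau$ in place of $L$. Lemmas~\ref{lem:orbit}(iv) and~\ref{lem:conc} give $I_\tau=O(1/n)$ and, w.h.p., $\max_S|W^\tau(S)|=O(n)$.

Let $V_0$ be the set of vertices that lie in no pair with $\ell_e(\pi)>\tau$. Then $\E|V_0|\ge n(1-8J)^n\ge cn$. Deleting $V_0$ from $U$ changes $W$ by the same amount as $W^\tau$, hence by $O(n)$. As $U$ maximizes $F_{1+\epsilon}$, we get $|U\cap V_0|=O(n/\log n)$ w.h.p. This contradicts $|U|=n-\op(n)$.

\emph{Partial recovery.} Suppose $|U_{1+\epsilon}|\ge\delta n$ w.h.p., so that $|S^*|\ge\delta n-\op(n)$. If $nJ\ge C_{\delta/8}$, then $\tpi$ has overlap at least $\delta/2$ w.h.p. Otherwise, consider the observable graph $G=\{e:\ell_e(\tpi)>n^2\}$. By exchangeability and Lemma~\ref{lem:orbit}(iv), it is an \ER{} graph of bounded average degree. So for a large constant $b$, w.h.p.\ all but $\delta n/4$ vertices are \emph{good}, meaning that they and their neighbors have degree at most $b$.

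Mark each edge of $G$ independently with probability $1/2$. Swap the values of $\tpi$ across each marked edge that touches no other marked edge. A fixed point in $S^*$ is then matched correctly if no edge at it is marked. A vertex in a heavy $2$-cycle $(i\,j)$ is matched correctly if $\{i,j\}$ is the only marked edge at $i$ or $j$. For good vertices, these events have probability at least $4^{-b}$, and each is independent of all but $O(b)$ others. By Chebyshev's inequality, the overlap is w.h.p.\ at least $4^{-b}\delta/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aon}}

Put $\gamma=nI_\tau/(2\log n)$. By Lemma~\ref{lem:conc}, w.h.p., uniformly in $S$,
\[
W^\tau(S)=n\log n\,\big(\gamma(|S|/n)^2+o(1+\gamma)\big).
\]

Suppose $\gamma\ge1+\epsilon/2$. Let $t=1+\epsilon/4$ and $x=|U_t|/n$. The weights in $W$ dominate those in $W^\tau$, so
\[
0\ge\frac{F_t([n])-F_t(U_t)}{n\log n}\ge\gamma(1-x^2)-t(1-x)-o(\gamma)\ge(\gamma-t)(1-x)-o(\gamma).
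\]
Hence $x=1-\op(1)$, and Theorem~\ref{thm:main}(b) applies.

Now suppose $\gamma\le1-\epsilon/2$ and $nP(L>\tau)\to0$. Let $t=1-\epsilon/4$ and $x=|U_t|/n$. The set $V_1$ of endpoints of pairs with $\ell_e(\pi)>\tau$ has size $\op(n)$. The weights in $W$ and $W^\tau$ differ only inside $V_1$, so
\[
0\le\frac{F_t(U_t)-F_t(U_t\cap V_1)}{n\log n}=\gamma x^2-tx+\op(1).
\]
Hence $x=\op(1)$, and Theorem~\ref{thm:main}(c) applies. \qed

\subsection{Proof of Corollary~\ref{cor:partial}}\label{sec:sparse}

Part (a) is Theorem~\ref{thm:aon} with $\tau=\max\{\kappa,e^4\}$.

For (b) and (c), let $e(S)$ count the pairs in $S$ with $A_{\pi(e)}=B_e=1$. These pairs form the intersection graph, which has law $\mathcal G(n,p_{11})$. We use two known facts about it.
\begin{itemize}
\item If $u>0$ is not an atom of $\nu_\lambda$, the largest maximizer $S_u$ of $e(S)-u|S|$ has size $\nu_\lambda((u,\infty))n+\op(n)$. See \cite{AS16} and \cite[Section 2]{Du25}.
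\item For $\lambda>1$, the $2$-core has size $\nu_\lambda((1,\infty))n+\op(n)$ \cite{Du25}. For $\lambda\le1$, it has size $\op(n)$.
\end{itemize}

Both marginal edge probabilities are at most $1/\kappa$, so $L\le2$ outside the cell $(1,1)$. The Hellinger quantity $h$ of Lemma~\ref{lem:orbit} satisfies $h\le\mathrm{TV}(P,Q)\le2p_{11}$. Lemma~\ref{lem:conc} with $\tau=e^4$ therefore gives, w.h.p.\ and uniformly in $S$,
\begin{equation}\label{eq:sparse}
W(S)=e(S)\log\kappa+O(n).
\end{equation}
Thus $S_u$ is $o(n\log n)$-optimal for $F_{\alpha u}$. By Lemma~\ref{lem:exchange}, $|S_u\setminus U_{1+\epsilon}|=\op(n)$ when $\alpha u>1+\epsilon$, and $|U_{1-\epsilon}\setminus S_u|=\op(n)$ when $\alpha u<1-\epsilon$. Also $L\le1/p_{11}<n^2$, so Theorem~\ref{thm:main}(a) and (c) apply. Letting $\epsilon\to0$ and $u\to1/\alpha$ from either side proves (b).

For (c), the lower bound is contained in (b). Put $\omega=\log(n/\kappa)\to\infty$ and $\epsilon_n=\omega/(2\log n)$. This choice is allowed in Theorem~\ref{thm:main}, because $\chi^2\le1$ for two bits. By \eqref{eq:sparse},
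\[
F_{1-\epsilon_n}(S)=(e(S)-|S|)\log\kappa-\omega|S|/2+O(n).
\]
Let $\mathcal C$ be the $2$-core. Peeling off the vertices outside $\mathcal C$ one at a time shows that $e(S)-e(S\cap\mathcal C)\le|S\setminus\mathcal C|$. Comparing $U_{1-\epsilon_n}$ with $U_{1-\epsilon_n}\cap\mathcal C$ gives $|U_{1-\epsilon_n}\setminus\mathcal C|=O(n/\omega)=o(n)$ w.h.p. Theorem~\ref{thm:main}(c) finishes the proof. \qed

\section{Exact Recovery}

We prove the two parts of Theorem~\ref{thm:exact} in turn, and then deduce Corollary~\ref{cor:exact}.

\subsection{Possibility of exact recovery}

Let $\hpi$ achieve almost exact recovery. The pairs $(\pi,\hpi)$ and $(\tpi,\hpi)$ have the same law, so the triangle inequality gives $d(\pi,\tpi)=\op(n)$. By \eqref{eq:bhat}, for large $n$,
\[
\Prob\{0<d(\pi,\tpi)\le\epsilon n/4\}\le\sum_{2\le k\le\epsilon n/4}n^ke^{-Jk(n-k/2-1)/2}\le\sum_{k\ge2}n^{-\epsilon k/4}=o(1).
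\]
So $\tpi$ achieves exact recovery, and hence so does $\piML$. \qed

\subsection{Impossibility of exact recovery}

For every estimator and every $\eta>0$, we have $\Prob\{\hpi=\pi\}\le\Prob\{\mu(\pi)>\eta\}+\eta$. It is thus enough to show that $\mu(\pi)\to0$ in probability.

Take $\pi=\id$. Fix a set $T$ of $\lfloor n/\log^2n\rfloor$ vertices and let $m=n-|T|$. For distinct $i,j\in T$ and $l\ne i,j$, put
\[
\xi_{ijl}=\log\frac{L(A_{jl},B_{il})L(A_{il},B_{jl})}{L(A_{il},B_{il})L(A_{jl},B_{jl})},\qquad
X_{ij}=\sum_{l\notin T}\xi_{ijl},\qquad Y_{ij}=\sum_{l\in T\setminus\{i,j\}}\xi_{ijl}.
\]
The transposition $(i\,j)$ has likelihood $e^{X_{ij}+Y_{ij}}\Lambda(\id)$. We have $\E e^{\xi/2}=e^{-J}$ and $\E e^{\xi}\le1$. Hence $\E(e^{Y_{ij}/2}-1)^2\le2-2e^{-|T|J}\to0$, so $Y_{ij}\to0$ in probability. The family $(Y_{ij})$ is independent of $(X_{ij})$. It therefore suffices to show that the number $R$ of pairs in $T$ with $X_{ij}\ge0$ tends to infinity in probability.

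\emph{First moment.} Tilt the law of the four variables in $\xi_{ijl}$ by $e^{J+\xi_{ijl}/2}$. The tilted law is invariant under exchanging $A_{il}$ and $A_{jl}$, so $\xi_{ijl}$ is symmetric under it. Moreover
\[
1+\widetilde\E\,\xi^2/8\le\widetilde\E\cosh(\xi/2)=\widetilde\E e^{-\xi/2}\le e^J.
\]
So under the tilted product law, $X_{ij}$ is symmetric with variance at most $8n(e^J-1)\le16\log n$. It lies in $[0,8\sqrt{\log n}]$ with probability at least $3/8$. Undoing the tilt gives $\Prob\{X_{ij}\ge0\}\ge\frac38e^{-mJ-4\sqrt{\log n}}$. Hence
\[
\E R\ge n^{2-o(1)}e^{-mJ}\ge n^{\epsilon-o(1)}.
\]

\emph{Second moment.} Disjoint pairs give independent variables $X_{ij}$. For distinct $i,j,j'$, write $L_{ab}=L(A_{al},B_{bl})$. Then
\[
\E e^{(\xi_{ijl}+\xi_{ij'l})/2}\le\E_{Q^{\otimes3}}\sqrt{L_{ij}L_{jj}L_{ji}L_{j'i}L_{j'j'}L_{ij'}}=b_3\le e^{-3J/2},
\]
because the six factors form a cycle; see Lemma~\ref{lem:orbit}(ii). So $\Prob\{X_{ij}\ge0,X_{ij'}\ge0\}\le e^{-3mJ/2}$, and
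\[
\Var R\le\E R+n^3e^{-3mJ/2}\le\E R+n^{o(1)}(\E R)^{3/2}=o\big((\E R)^2\big).
\]
Chebyshev's inequality completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}

Let $\mathsf R$ be the $2\times2$ matrix $(\sqrt{p_{ab}})$. Then $e^{-J}=\tr(\mathsf R\mathsf R^\top)^2=1-2(\det\mathsf R)^2=1-2D$. Take $\tau=e^4$. If $\kappa\le\tau$, then $I_\tau=I$. If $\kappa>\tau$, then $p_{00}p_{11}>p_{01}p_{10}$, so $D\le p_{11}$, and Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:kappa}
I\ge I_\tau\ge3p_{11}\ge3D .
\end{equation}

Suppose $n\min\{D,I/2\}\ge(1+\epsilon)\log n$. In both cases, $nI_\tau$ and $nJ$ are at least $(2+2\epsilon)\log n$. Theorems~\ref{thm:aon} and~\ref{thm:exact} give exact recovery.

Suppose $n\min\{D,I/2\}\le(1-\epsilon)\log n$. If $nD\le(1-\epsilon/2)\log n$, the converse in Theorem~\ref{thm:exact} applies. Otherwise $nI\le(2-2\epsilon)\log n<3nD$. Then \eqref{eq:kappa} forces $\kappa\le\tau$, and the converse in Theorem~\ref{thm:aon} applies. \qed

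\section{Second-Order Thresholds}

Near the first-order threshold, a single random variable decides the outcome.

\begin{proposition}\label{prop:split}
Assume $n\chi^2\le C_0\log n$ and $nI=(2+o(1))\log n$. There is $c_0\in(0,1/2)$, depending only on $C_0$, with the following property. Let $k_0=\lfloor n^{1-c_0}\rfloor$ and
\[
H=\log\sum_{\pi':\,d(\pi,\pi')\le k_0}\frac{\Lambda(\pi')}{\Lambda(\pi)},\qquad\Delta=W([n])+H-\log n!\,.
\]
Then $H\ge0$ and $\E H\le k_0\log n$. Moreover,
\[
\Prob\{\Delta>n^{1/3},\ d(\pi,\tpi)>k_0\}\to0,\qquad
\sup_{\hpi}\E\big[\overlap(\pi,\hpi)\ind{\Delta<-n^{1/3}}\big]\to0 .
\]
\end{proposition}

We will use the bound
\begin{equation}\label{eq:mgf}
\Var_P(\log L)\le C\chi^2,\qquad\log\E_Pe^{\lambda(\log L-I)}\le C\lambda^2\chi^2\quad(|\lambda|\le1/2).
\end{equation}
It follows from Taylor's formula and the inequality $x\log^2x\cdot\max\{x,1/x\}^{1/2}\le C(x-1)^2$ for $x>0$.

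\begin{proof}[Proof of Theorem~\ref{thm:second}]
Passing to subsequences, we may assume that $nI/\log n$ converges. If the limit is not $2$, apply Theorem~\ref{thm:aon} with $\tau=\log^2n$. This is possible because $P(L>\tau)$ and $I-I_\tau$ are both $O(\chi^2/\tau)$. If the limit is $2$, then \eqref{eq:mgf} and $\E H\le k_0\log n$ give $\Delta=NI-\log n!+\op(n)$. Now apply Proposition~\ref{prop:split}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}

Each ratio $\Lambda(\pi')/\Lambda(\pi)$ has mean at most one. So $\E e^H\le n^{k_0}$, and Jensen's inequality bounds $\E H$. The term $\pi'=\pi$ shows $H\ge0$.

Let $Y_S$ be the sum of $\prod_{e\not\subset S}\ell_e(\pi')$ over all $\pi'$ that agree with $\pi$ exactly on $S$. Put $Z_j=\sum_{|S|=j}e^{W(S)}Y_S$, so that $Z=\sum_jZ_j$. Given $\pi$, the variable $Y_S$ is independent of $W(S)$. The pairs outside $S$ form at most $n/2$ orbits of length one and at most $N/2$ longer orbits. Lemma~\ref{lem:orbit}(iii) gives
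\begin{equation}\label{eq:YS}
\E Y_S\le(n-|S|)!\,(1+\chi^2)^{n/2}(1+\chi^4)^{N/2}\le(n-|S|)!\,e^{C\log^2n}.
\end{equation}
Let $\delta=\min\{1/2,1/(4C_0)\}$. We treat three ranges of $j$.

\emph{Range $j\le\delta n$.} Since $\E e^{W(S)}=(1+\chi^2)^{\binom j2}\le n^{j/8}$, we have $\E Z_j\le n!\,n^{j/8}e^{C\log^2n}/j!$. By Markov's inequality, w.h.p.
\[
\sum_{j<n^{1/4}}Z_j\le n!\,e^{\log^3n},\qquad\sum_{n^{1/4}\le j\le\delta n}Z_j\le n!/n^2 .
\]

\emph{Range $\delta n<j<n-k_0$.} Put $k=n-j$. For $|S|=j$, the difference $W([n])-W(S)$ is a sum of $k(n-\frac{k+1}2)$ i.i.d.\ terms. Its mean is at least $(1+\delta-o(1))k\log n$. By \eqref{eq:mgf} with a small fixed $\lambda>0$,
\[
\Prob\{W([n])-W(S)\le(1+\delta/2)k\log n\}\le e^{-(\lambda\delta/3-CC_0\lambda^2)k\log n}\le n^{-2c_0k}
\]
for a suitable $c_0=c_0(C_0)$. There are $\binom nk\le(en^{c_0})^k$ such sets, so w.h.p.\ none of these events occurs. By \eqref{eq:YS}, w.h.p.\ $\sum_{|S|=n-k}Y_S\le n^ke^{\log^3n}$ for all $k$. Therefore $Z_{n-k}\le\Lambda(\pi)n^{-\delta k/2}e^{\log^3n}$, and this range contributes $o(\Lambda(\pi))$.

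\emph{Range $j\ge n-k_0$.} This range contributes exactly $n!\,e^\Delta$, which is at least $\Lambda(\pi)$.

If $\Delta>n^{1/3}$, the last range carries posterior mass $1-o(1)$, which gives the first limit. If $\Delta<-n^{1/3}$, then $\sum_{j\ge n^{1/4}}Z_j=o(n!/n)$, whereas $Z\ge n!/n$ w.h.p.\ by Lemma~\ref{lem:lower}. So $\tpi$ has overlap $\op(1)$ on this event. The second limit follows from Lemma~\ref{lem:cs}, with $V=[n]$ on the event and $V=\emptyset$ off it. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}(a)}

Write $v=n\rho^2$ and assume $|v-4\log n|\le5$. Direct computation gives $I=J=-\frac12\log(1-\rho^2)$ and $\chi^2=\rho^2/(1-\rho^2)$. So Proposition~\ref{prop:split} applies with $C_0=5$. Under $P$, the variable $\log L-I$ is distributed as $\rho$ times a product of two independent standard normals. Hence
\begin{equation}\label{eq:clt}
\frac{W([n])-NI}{\sqrt{2n\log n}}\Rightarrow\mathcal N(0,1).
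\end{equation}

Take $\pi=\id$ and write $B=\rho A+\sqrt{1-\rho^2}\,\Xi$, where $\Xi$ is standard normal and independent of $A$. Let $a=\rho/\sqrt{1-\rho^2}$ and $D_\sigma=(A_{\sigma(e)}-A_e)_e$. Then
\begin{equation}\label{eq:gaussLR}
\log\frac{\Lambda(\sigma)}{\Lambda(\id)}=\frac{\rho}{1-\rho^2}\langle D_\sigma,B\rangle=-\frac{a^2}2\|D_\sigma\|^2+a\langle D_\sigma,\Xi\rangle .
\end{equation}

We show that $H$ is concentrated and that its mean varies slowly with $v$. Let $M=\max\{\|A\|_\infty,\|\Xi\|_\infty\}$, so that $\E M^2=O(\log n)$. A permutation with $d(\id,\sigma)\le k_0$ moves at most $k_0n$ pairs. So the gradient of \eqref{eq:gaussLR} in $(A,\Xi)$ has at most $2k_0n$ nonzero entries, each of size $O(aM)$. The gradient of $H$ is a convex combination of these gradients. The Gaussian Poincar\'e inequality gives
\begin{equation}\label{eq:varH}
\Var H\le Ca^2k_0n\,\E M^2=O(k_0\log^2n)=o(n).
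\end{equation}
Similarly, $|\partial H/\partial a|\le\max_\sigma(a\|D_\sigma\|^2+|\langle D_\sigma,\Xi\rangle|)$. Here $\|D_\sigma\|^2\le4k_0n\|A\|_\infty^2$. Given $A$, the second term involves at most $n^{k_0}$ Gaussian variables. Hence $\E|\partial H/\partial a|=O(k_0\sqrt n\log^{3/2}n)$. As $da/dv=O((n\log n)^{-1/2})$, we obtain $|d\,\E H/dv|=O(k_0\log n)=o(n)$.

Now let $f(v)=NI+\E H-\log n!$. By Stirling's formula and the bounds above, uniformly in our range,
\[
f(v)=\frac n4(v-4\log n+4)+O(k_0\log n),\qquad f'(v)=(1+o(1))\frac n4 .
\]
Thus $f$ has a unique zero $v_n$ in this range, and $v_n=4\log n-4+O(n^{-c_0}\log n)$. At $v=v_n+z\sqrt{32\log n/n}$ we have $f(v)=(z+o(1))\sqrt{2n\log n}$. By \eqref{eq:clt} and \eqref{eq:varH}, $\Delta/\sqrt{2n\log n}\Rightarrow\mathcal N(z,1)$. Proposition~\ref{prop:split} now shows that $\tpi$ succeeds with probability at least $\Phi(z)-o(1)$, and that no estimator succeeds with probability above $\Phi(z)+o(1)$. \qed

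\subsection{Proof of Theorem~\ref{thm:gauss}(b)}

Adding noise to $B$ lowers $\rho$, so we may assume $v=4\log n\pm\epsilon$. We keep the notation of the previous subsection.

\paragraph{Possibility.}
Let $v=4\log n+\epsilon$. By \eqref{eq:clt}, $\Delta>n/2$ w.h.p., so $d(\id,\tpi)\le k_0$ w.h.p. Fix $\sigma$ with $d(\id,\sigma)=k\in[2,k_0]$. Given $A$, the variable $X$ in \eqref{eq:gaussLR} has law $\mathcal N(-u/2,u)$ with $u=a^2\|D_\sigma\|^2$. Therefore
\[
\E[1\wedge e^X\mid A]=2\Phi(-\sqrt u/2)\le2u^{-1/2}e^{-u/8}=2u^{-1/2}\,\E[e^{X/2}\mid A].
\]
Consider the pairs that join one moved vertex to the fixed points. Their contribution to $\|D_\sigma\|^2$ is twice a chi-square variable with $n-k$ degrees of freedom. So $u\ge\log n$ except with probability $e^{-cn}$. By \eqref{eq:bhat} and $J\ge v/(2n)$, we have $\E e^{X/2}\le n^{-k}e^{-\epsilon k/8}$ for large $n$. Since $\mu(\sigma)\le1\wedge e^X$,
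\[
\Prob\{0<d(\id,\tpi)\le k_0\}\le\frac2{\sqrt{\log n}}\sum_{k\ge2}e^{-\epsilon k/8}+n^{k_0}e^{-cn}=o(1).
\]

\paragraph{Impossibility.}
Let $v=4\log n-\epsilon$ and $k=\lceil(\log\log n)^2\rceil$. We show that w.h.p.\ some $k$-cycle has a larger likelihood than the identity. Then $\piML$ fails w.h.p., and hence so does every estimator.

Regard $A$ and $B$ as symmetric matrices with zero diagonal, and put
\[
G_{ij}=\frac\rho{1-\rho^2}\sum_lA_{jl}B_{il},\qquad\xi_{ii}=\frac v2-G_{ii},\qquad\xi_{ij}=G_{ij}-\frac v2\quad(i\ne j).
\]
For a $k$-cycle $\sigma$, let $\Sigma_\sigma$ be the sum of the $2k$ variables $\xi_{ii}$ and $\xi_{i\sigma(i)}$, where $i$ runs over the cycle. It differs from \eqref{eq:gaussLR} only through pairs inside the cycle. So w.h.p., uniformly in $\sigma$, the difference is $O(k^2\rho\log n)=o(1)$.

Condition on an $A$ with $\|A\|_\infty\le C\sqrt{\log n}$ and $|\sum_lA_{il}A_{jl}-n\ind{i=j}|\le C\sqrt{n\log n}$ for all $i,j$. This holds w.h.p. The $G_{ij}$ are then jointly Gaussian with means $a^2\sum_lA_{il}A_{jl}$. The covariance of $G_{ij}$ and $G_{i'j'}$ is $a^2\sum_{l\ne i}A_{jl}A_{j'l}$ if $i=i'$, and $a^2A_{ji'}A_{j'i}$ otherwise. Up to entrywise errors $O(n^{-1/2}\log^2n)$, the $\xi_{ij}$ therefore have the means and covariances of i.i.d.\ $\mathcal N(-v/2,v)$ variables. Consequently, on the box $\{|\xi|\le\log n\}$, the joint density of any set of at most $4k$ of them is, uniformly,
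\begin{equation}\label{eq:density}
(1+o(1))\prod g(\xi),\qquad g(x)=e^{-v/8-x/2}\varphi(x),
\end{equation}
where $\varphi$ is the $\mathcal N(0,v)$ density.

Let $\mathcal E_\sigma$ be the event that $\Sigma_\sigma\in[1,2]$ and that each of its $2k$ terms has absolute value at most $\log n/(8k)$. Let $\beta$ be its probability under $\prod g$. Under $\prod\varphi$, the first condition has probability of order $(kv)^{-1/2}$. The second fails with probability at most $4ke^{-c\log n/k^2}$, which is much smaller. Thus $\beta\ge c\,e^{-kv/4}(kv)^{-1/2}$. Since $ne^{-v/4}=e^{\epsilon/4}$, the number $R$ of $k$-cycles for which $\mathcal E_\sigma$ holds satisfies
\[
\E R=(1+o(1))\frac{n^k}k\beta\ge\frac{c\,e^{\epsilon k/4}}{k^{3/2}\sqrt{\log n}}\to\infty .
\]

For vertex-disjoint cycles, \eqref{eq:density} gives $\Prob(\mathcal E_\sigma\cap\mathcal E_{\sigma'})=(1+o(1))\beta^2$. Now suppose that $\sigma'\ne\sigma$ shares $j\ge1$ vertices with $\sigma$. The two cycles share at most $j-1$ arcs, so at least $2(k-j)+1$ terms of $\Sigma_{\sigma'}$ do not occur in $\Sigma_\sigma$. On $\mathcal E_\sigma$, the shared terms add up to at most $\frac14\log n$. So $\mathcal E_{\sigma'}$ requires the other terms to add up to at least $-\frac14\log n$. As $\int e^{x/2}g(x)\,dx=e^{-v/8}$, Markov's inequality and \eqref{eq:density} give
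\[
\Prob(\mathcal E_\sigma\cap\mathcal E_{\sigma'})\le(1+o(1))\,\beta\,n^{1/8}\big(e^{\epsilon/4}/n\big)^{k-j+1/2}.
\]
For a given $\sigma$, there are at most $(k+1)^kn^{k-j}=n^{k-j+o(1)}$ such cycles $\sigma'$. Summing over $j$, these terms total at most $\beta n^{-3/8+o(1)}$. Therefore $\E R^2\le(1+o(1))\big((\E R)^2+\E R\big)$, and $R\ge1$ w.h.p. A cycle counted by $R$ has log-likelihood ratio at least $1-o(1)$. \qed

\appendix

\section{Moments Associated with Edge Orbits}

Parts (ii) and (iii) below are standard trace computations; compare \cite{CMK18,WXY22,WXY23}.

\begin{lemma}\label{lem:orbit}
Let $(X_t,Y_t)_{t\in\mathbb Z_m}$ be i.i.d.\ from $P$, and put $\ell_t=L(X_{t+1},Y_t)$.
\begin{enumerate}
\item[(i)] For every nondecreasing $g\ge0$ and every $r$, we have $\E[g(\ell_r)\prod_t\ell_t^{1-1/m}]\le\E_Pg(L)$. Also $\E\prod_t\ell_t^{1-\theta}\le1$ for $1/m\le\theta\le1$.
\item[(ii)] The number $b_m=\E\prod_t\sqrt{\ell_t/L(X_t,Y_t)}=\E_{Q^{\otimes m}}\prod_t\sqrt{\ell_tL(X_t,Y_t)}$ is at most $e^{-mJ/2}$ for $m\ge2$.
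\item[(iii)] $\E\prod_t\ell_t\le1+(\chi^2)^m$.
\item[(iv)] The number $h=1-\E_Q\sqrt L=\frac12\E_Q(\sqrt L-1)^2$ satisfies $P(L>4)/8\le h\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the AM--GM inequality,
\[
\prod_t\ell_t^{1-1/m}=\prod_s\Big(\prod_{t\ne s}\ell_t\Big)^{1/m}\le\frac1m\sum_s\prod_{t\ne s}\ell_t .
\]
Each $\prod_{t\ne s}\ell_t$ is a probability density with respect to $P^{\otimes m}$. Under it, $X_{s+1},Y_{s+1},X_{s+2},\dots,X_s,Y_s$ is a Markov chain in which every adjacent pair has law $P$. So for $r\ne s$, the variable $\ell_r$ has the law of $L$ under $P$.

For $r=s$, the pair $(X_{s+1},Y_s)$ arises from $(X_s,Y_s)\sim P$ by applying a Markov kernel to the first coordinate. This kernel preserves the first marginal, and hence preserves $Q$. Thus the event $\{\ell_s>u\}$ is a randomized test of $Q$ against $P$ with size $Q(L>u)$. By the Neyman--Pearson lemma, its power is at most $P(L>u)$.

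In all cases, $\ell_r$ is stochastically dominated by $L$ under $P$. This proves the first claim. The second follows from the case $g=1$ and Jensen's inequality.

(ii) Let $\mathsf R$ be the Hilbert--Schmidt operator with kernel $\sqrt L$ between the $L^2$ spaces of the marginals. Then $b_m=\tr(\mathsf R\mathsf R^*)^m$. The eigenvalues of $\mathsf R\mathsf R^*$ are nonnegative, so $b_m\le b_2^{m/2}=e^{-mJ/2}$.

(iii) Assume $\chi^2<\infty$, and let $\mathsf T$ be the operator with kernel $L$. The mean equals $\tr(\mathsf T\mathsf T^*)^m$. The constants give the eigenvalue $1$ of $\mathsf T\mathsf T^*$. The remaining eigenvalues are nonnegative and add up to $\chi^2$.

(iv) The first inequality holds because $(\sqrt L-1)^2\ge L/4$ when $L>4$. For the second, $e^{-J}$ is the Hellinger affinity between the laws of $(X,Y,X',Y')$ and $(X',Y,X,Y')$. Projecting onto the first two coordinates gives $P$ and $Q$, and can only increase the affinity. So $e^{-J}\le1-h$.
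\end{proof}

If $d(\pi,\pi')=k$, then $\pi^{-1}\circ\pi'$ fixes at most $\binom{n-k}2+k/2$ pairs, and so moves at least $k(n-k/2-1)$. Part (ii) gives, conditionally on $\pi$,
\begin{equation}\label{eq:bhat}
\E\,\mu(\pi')\le\E\sqrt{\Lambda(\pi')/\Lambda(\pi)}\le e^{-Jk(n-k/2-1)/2}.
\end{equation}

\section{Auxiliary Results}

\begin{lemma}\label{lem:conc}
Let $\tau\ge e^4$ and $W^\tau(S)=\sum_{e\subset S}\log(\ell_e(\pi)\wedge\tau)$. Then $I_\tau\ge(\log\tau-1)P(L>\tau)$, and $I_\tau\le Ch$ when $\tau=e^4$. Moreover, w.h.p.
\[
\max_S\Big|W^\tau(S)-\binom{|S|}2I_\tau\Big|\le Cn\big(\sqrt{nI_\tau\log\tau}+\log\tau\big).
\]
Here $C$ is universal.
\end{lemma}

\begin{proof}
Put $y=\log(L\wedge\tau)$ and $\psi=Ly-L+1$, so that $\psi\ge0$ and $I_\tau=\E_Q\psi$. On $\{L>\tau\}$ we have $\psi\ge(\log\tau-1)L$. If $\tau=e^4$, then $\psi\le C(\sqrt L-1)^2$. This gives the first two claims.

Next, $Ly^2(1+L^{-1/4})\le C\psi\log\tau$. Indeed, for $L\le e^4$, the left side is $O((L-1)^2)$ and $\psi\asymp(L-1)^2$. For $L>e^4$, we have $\psi\ge\frac34Ly$ and $y\le\log\tau$. For $|\lambda|\le1/\log\tau$, Taylor's formula gives $e^{\lambda y}\le1+\lambda y+2\lambda^2y^2(1+L^{-1/4})$. Hence
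\[
\log\E_Pe^{\lambda(y-I_\tau)}\le C\lambda^2I_\tau\log\tau .
\]
By the Chernoff bound and a union bound over $S$, for $0<\lambda\le1/\log\tau$, w.h.p.\ all deviations are at most $C\lambda NI_\tau\log\tau+2n/\lambda$. Take $\lambda=\min\{1/\log\tau,(nI_\tau\log\tau)^{-1/2}\}$.
\end{proof}

\end{document}
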